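\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bary}{\mathrm{bar}}
\newcommand{\inn}[2]{\left\langle#1, #2\right\rangle}

\begin{document}

\title{A Short Proof of the Improved Convexity of Entropy\\ on Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Tsuji on the convexity of entropy between measures with a common barycenter, which lead to symmetrized Talagrand inequalities.
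Their difficult ingredient is Caffarelli's contraction theorem.
We prove it by applying the area formula to a maximum of finitely many averaged translates of the Brenier potential.
The argument needs no regularity theory, no entropic regularization and no weak optimal transport.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $m=e^{-V}\Lc^n$ be a probability measure on $\R^n$, where $\Lc^n$ is the Lebesgue measure and $V$ is smooth with $\nabla^2V\geq\kappa>0$.
Talagrand's inequality bounds the Wasserstein distance to $m$ by the relative entropy: $W_2^2(\mu,m)\leq 2\Ent_m(\mu)/\kappa$ for every $\mu$ in the space $P_2(\R^n)$ of probability measures with finite second moment.
Fathi found a version in which both measures vary.
We write $\gamma_n$ for the standard Gaussian measure and $\bary(\mu):=\int x\,d\mu(x)$.

\begin{Thm}[\cite{F}]\label{Fathi}
Let $\mu,\nu\in P_2(\R^n)$. Suppose either that $m$ and $\nu$ are symmetric, or that $m=\gamma_n$, $\kappa=1$ and $\bary(\nu)=0$. Then
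\[
\frac12W_2^2(\mu,\nu)\leq\frac1\kappa\left(\Ent_m(\mu)+\Ent_m(\nu)\right).
\]
\end{Thm}

Tsuji obtained inequalities of this form without symmetry, by showing that entropy is more convex than usual between suitable measures with the same barycenter.
The purpose of this paper is to give a simpler proof of his two main theorems, stated next.
In both, $\mu_i=e^{-V_i}\Lc^n\in P_2(\R^n)$ with $V_i\in C^\infty(\R^n)$ for $i=0,1$, and $\kappa_0,\kappa_1$ are positive constants.
The entropy with respect to $\Lc^n$ is denoted by $\Ent$.

\begin{Thm}[{\cite[Theorem 1.2]{T}}]\label{MT1}
Suppose that
\begin{description}
\item{(i)} $\bary(\mu_0)=\bary(\mu_1)$;
\item{(ii)} $\nabla^2V_0\leq\kappa_0$ and $\nabla^2V_1\geq\kappa_1$;
\item{(iii)} the Poincar\'e inequality \eqref{PI} holds for $\mu_0$ with a constant $C_{\mu_0}>0$.
\end{description}
Then, along the Wasserstein geodesic from $\mu_0$ to $\mu_1$, the functional $\Ent$ is $K$-convex with $K=C_{\mu_0}\min\{1,\kappa_1/\kappa_0\}$.
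\end{Thm}

\begin{Thm}[{\cite[Theorem 1.3]{T}}]\label{MT2}
Let $m=e^{-V}\Lc^n$ be a probability measure with $V\in C^\infty(\R^n)$ and $0<\kappa\leq\nabla^2V\leq\kappa'$.\footnote{The statement in \cite{T} has the misprint $\kappa\leq V\leq\kappa'$. The proof there uses the Hessian bounds.}
Suppose that
\begin{description}
\item{(i)} $\bary(\mu_0)=\bary(\mu_1)$;
\item{(ii)} $\nabla^2V_0\geq\kappa_0$ and $\nabla^2V_1\geq\kappa_1$.
\end{description}
Then, along the generalized geodesic from $\mu_0$ to $\mu_1$ with base $m$, the functional $\Ent_m$ is $K$-convex with $K=\kappa(1+\min\{\kappa_0,\kappa_1\}/\kappa')$.
\end{Thm}

Here a functional $\mathcal F$ is called $K$-convex along $(\mu_t)_{t\in[0,1]}$ when
\begin{equation}\label{Kconv}
\mathcal F(\mu_t)\leq(1-t)\mathcal F(\mu_0)+t\mathcal F(\mu_1)-\frac K2t(1-t)W_2^2(\mu_0,\mu_1)\qquad(0\leq t\leq1).
\end{equation}
We also obtain this inequality on every subarc (Remark \ref{subarc}).
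The symmetrized Talagrand inequalities of \cite{T} follow.

\begin{Cor}[{\cite[Corollaries 1.4 and 1.5]{T}}]\label{MC}
The inequality
\[
\frac12W_2^2(\mu_0,\mu_1)\leq\frac2K\left(\Ent_m(\mu_0)+\Ent_m(\mu_1)\right)
\]
holds in each of the following cases.
\begin{description}
\item{(1)} The measures $\mu_0,\mu_1$ are as in Theorem \ref{MT1}, $m=e^{-V}\Lc^n$ is a probability measure with $V$ smooth and $\nabla^2V\geq\kappa>0$, and $K=\kappa+C_{\mu_0}\min\{1,\kappa_1/\kappa_0\}$.
\item{(2)} The measures $\mu_0,\mu_1,m$ and the constant $K$ are as in Theorem \ref{MT2}.
\end{description}
\end{Cor}

The proof in \cite{T} has two parts.
The first is Caffarelli's Lipschitz bound for optimal transport maps.
The second combines this bound with the strong concavity of $\log\det$ and a Poincar\'e inequality, following an idea of Courtade, Fathi and Pananjady \cite{CFP}.
The second part is brief, and we keep its idea, in the form of one proposition that covers both theorems.

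The difficulty lies in the first part, and this is what we replace.
In \cite{T} it takes a truncation of the target, a study of the map at infinity, a maximum principle that requires a $C^2$ potential, and an infinite iteration to reach the sharp constant.
The later short proofs of the Lipschitz bound introduce an auxiliary transport problem, either entropic \cite{CP,GS} or barycentric \cite{G}, and rely on its theory.
Our proof takes less than a page and works with the Brenier potential itself.
Its one tool is the change of variables formula for convex functions, which is needed anyway to compute the entropy along a geodesic.

Sharp Poincar\'e and Talagrand inequalities are now known along Wasserstein geodesics with two strongly log-concave endpoints. They are due to Han and Zhu and to Gozlan, Malamut and Waldspurger, respectively; see \cite{GMW}.
They do not cover the theorems above, since $\mu_0$ need not be log-concave in Theorem \ref{MT1} and the curve need not be a geodesic in Theorem \ref{MT2}.

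Section 2 states all the results that we quote.
Section 3 proves the contraction theorem and compares the argument with earlier ones.
Section 4 deduces Theorems \ref{MT1} and \ref{MT2} and Corollary \ref{MC}.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.
Inequalities between symmetric matrices are inequalities of quadratic forms, and ``a.e.'' refers to $\Lc^n$.

\subsection{Optimal transport theory}

For $\mu,\nu\in P_2(\R^n)$, the quantity $W_2^2(\mu,\nu)$ is the infimum of $\int|x-y|^2\,d\pi(x,y)$ over the couplings $\pi$ of $\mu$ and $\nu$.

\begin{Thm}[\cite{B}, \cite{M95}]\label{Brenier}
Let $\mu,\nu\in P_2(\R^n)$, where $\mu$ has an everywhere positive density.
There is a convex function $\phi:\R^n\to\R$ with $(\nabla\phi)_\#\mu=\nu$.
Its gradient is unique up to null sets, and $W_2^2(\mu,\nu)=\int|\nabla\phi(x)-x|^2\,d\mu(x)$.
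\end{Thm}

The function $\phi$ is finite everywhere because its domain is a convex set with null complement.
We call $\phi$ a \emph{Brenier potential} and $\nabla\phi$ the \emph{optimal transport map}.
Let $\sigma\in P_2(\R^n)$ have a positive density, and let $T_0,T_1$ be the optimal transport maps from $\sigma$ to $\mu_0,\mu_1$.
The \emph{generalized geodesic with base $\sigma$} \cite{AGS} is the curve
\begin{equation}\label{gg}
\mu_t:=(T_t)_\#\sigma,\qquad T_t:=(1-t)T_0+tT_1.
\end{equation}
For $\sigma=\mu_0$ it is the Wasserstein geodesic.

By Alexandrov's theorem, a convex function $\psi:\R^n\to\R$ is twice differentiable at a.e.\ $x$, in the sense that
\[
\psi(x+v)=\psi(x)+\inn{\nabla\psi(x)}{v}+\frac12\inn{\nabla^2\psi(x)v}{v}+o(|v|^2)
\]
for a symmetric matrix $\nabla^2\psi(x)\geq0$.
Hessians of convex functions are always meant in this pointwise sense.
We use McCann's change of variables theorem in the following form.

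\begin{Thm}[{\cite[Section 4]{M97}; see also \cite[Chapter 4]{V}}]\label{CV}
Let $\psi:\R^n\to\R$ be convex.
\begin{description}
\item{(1)} For every Borel function $g\geq0$,
\[
\int_{\R^n}g(\nabla\psi)\det\nabla^2\psi\,dx\leq\int_{\R^n}g\,dy.
\]
\item{(2)} If $f>0$ and $g$ are probability densities with $(\nabla\psi)_\#(f\Lc^n)=g\Lc^n$, then $f=g(\nabla\psi)\det\nabla^2\psi$ a.e.
\end{description}
\end{Thm}

Part (1) is the area formula (see \cite[Section 5.5]{AGS}) on the set where $\det\nabla^2\psi>0$.
The map $\nabla\psi$ is injective on this set, since $\psi$ is affine on any segment whose endpoints have equal gradients.

\subsection{Entropy and the Poincar\'e inequality}

For $\mu=\rho\Lc^n\in P_2(\R^n)$ we put $\Ent(\mu):=\int\log\rho\,d\mu$.
The negative part of $\log\rho$ is $\mu$-integrable, because $\rho\log\rho\geq\rho\log g-g$ for the Gaussian density $g$.
Thus $\Ent(\mu)\in(-\infty,\infty]$.
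If $m=e^{-V}\Lc^n$ is a probability measure with $\nabla^2V\geq\kappa>0$, then $V$ is bounded below and
\begin{equation}\label{split}
\Ent_m(\mu):=\int\log\frac{d\mu}{dm}\,d\mu=\Ent(\mu)+\int V\,d\mu.
\end{equation}
This quantity is nonnegative by Jensen's inequality.

A measure $\sigma\in P_2(\R^n)$ satisfies the \emph{Poincar\'e inequality} with constant $C>0$ if
\begin{equation}\label{PI}
C\,\Var_\sigma(f)\leq\int|\nabla f|^2\,d\sigma
\end{equation}
for every Lipschitz function $f$.
Such functions lie in $H^1(\R^n,\sigma)$, so the hypothesis made in \cite{T} implies this one.
We take for granted only the classical fact that $\gamma_n$ satisfies \eqref{PI} with $C=1$ (see \cite[Section 4.1]{BGL}).

\section{Caffarelli's contraction theorem}

The theorem below goes back to Caffarelli \cite{C}, who proved it by a maximum principle and regularity theory.
Kolesnikov derived it from $L^p$ estimates, using the a.e.\ Monge--Amp\`ere equation and integration by parts (see \cite[Section 6]{K11}).
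Entropic regularization gave the proofs in \cite{FGP}, \cite{CP} and \cite{GS}.
The short computation of Chewi and Pooladian \cite{CP} rests on the existence of entropic potentials, the Brascamp--Lieb and Cram\'er--Rao inequalities, and the convergence of those potentials.
Gozlan's recent proof \cite{G} uses dual attainment for the barycentric transport problem, Strassen's theorem and a comparison of Hessians along a martingale, together with Theorem \ref{CV}(2).
We use only Theorems \ref{Brenier} and \ref{CV}.

\begin{Thm}\label{CCT}
Let $\mu=e^{-U}\Lc^n$ and $\nu=e^{-W}\Lc^n$ belong to $P_2(\R^n)$, where $U,W$ are smooth, $\nabla^2U\leq\beta$ and $\nabla^2W\geq\alpha$ for some $\alpha,\beta>0$.
Then the optimal transport map from $\mu$ to $\nu$ is $L$-Lipschitz with $L:=\sqrt{\beta/\alpha}$.
\end{Thm}

Let $\phi$ be a Brenier potential from $\mu$ to $\nu$.
For any convex function $\psi:\R^n\to\R$, put
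\[
J\psi:=e^{-W(\nabla\psi)}\det\nabla^2\psi.
\]
Theorem \ref{CV} says that
\begin{equation}\label{mass}
\int_{\R^n}J\psi\,dx\leq1\quad\text{for every such }\psi,\qquad\text{and}\qquad J\phi=e^{-U}\quad\text{a.e.}
\end{equation}
So a convex function cannot satisfy $J\psi\geq e^{-U}$ a.e.\ with strict inequality on a set of positive measure.
We will build such a function from any violation of the theorem.

Let $G$ be the set of points at which $\phi$ is twice differentiable and $J\phi=e^{-U}$. Its complement is null.
For $z\in\R^n$, define
\[
\phi_z(x):=\frac{\phi(x+z)+\phi(x-z)}2,\qquad
D_z(x):=\frac{\nabla\phi(x+z)-\nabla\phi(x-z)}2.
\]
The function $\phi_z$ is convex, and $\phi_0=\phi$.

\begin{Lem}\label{avg}
If $x\pm z\in G$ and $|D_z(x)|>L|z|$, then $J\phi_z(x)>e^{-U(x)}$.
\end{Lem}

\begin{proof}
We have $\nabla\phi(x\pm z)=\nabla\phi_z(x)\pm D_z(x)$.
The concavity of $\log\det$, the equation at $x\pm z$, and the bounds on $\nabla^2W$ and $\nabla^2U$ give, in this order,
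\begin{align*}
\log\det\nabla^2\phi_z(x)&\geq\frac12\sum_\pm\log\det\nabla^2\phi(x\pm z)\\
&=\frac12\sum_\pm\Big(W\big(\nabla\phi_z(x)\pm D_z(x)\big)-U(x\pm z)\Big)\\
&\geq W(\nabla\phi_z(x))-U(x)+\frac\alpha2|D_z(x)|^2-\frac\beta2|z|^2.
\end{align*}
By hypothesis, $\alpha|D_z(x)|^2>\beta|z|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CCT}]
Fix $h\in\R^n\setminus\{0\}$ and an integer $N\geq1$, and consider the convex functions
\[
\psi_k:=\phi_{kh}-\frac L2k(k+1)|h|^2\quad(0\leq k\leq N),\qquad\chi:=\max_{0\leq k\leq N}\psi_k.
\]
Since $\psi_0=\phi$, we have $\chi\geq\phi$.

{\bf Step 1.} We show that $\chi=\phi$.

For a.e.\ $x$, the function $\chi$ is twice differentiable at $x$ and $x+jh\in G$ for all integers $|j|\leq N$.
Fix such an $x$, and let $k$ be the smallest index with $\chi(x)=\psi_k(x)$.
The function $\chi-\psi_k$ has a minimum at $x$, so $\nabla\chi(x)=\nabla\psi_k(x)$ and $\nabla^2\chi(x)\geq\nabla^2\psi_k(x)\geq0$.
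Hence
\begin{equation}\label{touch}
J\chi(x)\geq J\psi_k(x)=J\phi_{kh}(x).
\end{equation}

If $\chi(x)=\phi(x)$, then $k=0$, and \eqref{touch} reads $J\chi(x)\geq e^{-U(x)}$.

If $\chi(x)>\phi(x)$, then $k\geq1$ and $\psi_k(x)>\psi_{k-1}(x)$. Therefore
\[
Lk|h|^2<\phi_{kh}(x)-\phi_{(k-1)h}(x)\leq\inn{D_{kh}(x)}{h},
\]
where the second inequality holds because $\phi$ lies above its tangent planes at $x\pm kh$.
Thus $|D_{kh}(x)|>L|kh|$, and Lemma \ref{avg} and \eqref{touch} give $J\chi(x)>e^{-U(x)}$.

So $J\chi\geq e^{-U}$ a.e., with strict inequality a.e.\ on $\{\chi>\phi\}$.
But $\int J\chi\,dx\leq1=\int e^{-U}dx$ by \eqref{mass}.
The open set $\{\chi>\phi\}$ is therefore null, hence empty.

{\bf Step 2.} We read off the Lipschitz bound.

Step 1 gives $\psi_N\leq\phi$.
Taking $h=z/N$ and letting $N\to\infty$, we obtain
\[
0\leq\phi(x+z)+\phi(x-z)-2\phi(x)\leq L|z|^2\qquad(x,z\in\R^n).
\]
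These inequalities pass to any mollification of $\phi$, whose Hessian thus lies between $0$ and $L$.
The mollified gradients are then $L$-Lipschitz, and so is their limit $\nabla\phi$.
\end{proof}

\begin{Rem}
Several ideas in this proof have earlier sources.
The calculation in Lemma \ref{avg} is Caffarelli's \cite{C}, who performs it at a maximum point of $\phi_z-\phi$.
Comparing the Monge--Amp\`ere masses of two convex functions is the idea of Aleksandrov's comparison principle, which also underlies McCann's uniqueness proof \cite{M95}; maxima and minima of transport potentials are used for comparison principles in \cite{LS}.
Gozlan's proof \cite{G} likewise uses the concavity of $\log\det$ and ends with a comparison of total masses.
In a smooth setting, Gw\'o\'zd\'z \cite{Gw} maximizes over translations with a penalty, developing an idea of Kolesnikov \cite{K10}.

What we have not found in the literature is the use of the finite maximum $\chi$ as a test function in \eqref{mass}.
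This choice removes all the steps of \cite{T} listed in the introduction.
No maximum in $x$ has to be attained, only finitely many null sets are discarded, and the sharp constant comes directly from $1+2+\dots+N=N(N+1)/2$.
\end{Rem}

\section{Main theorems and symmetrized Talagrand inequalities}

Both theorems are cases of the next proposition, whose proof follows the idea of \cite{CFP} as applied in \cite{T}.

\begin{Prop}\label{convex}
Let $\sigma\in P_2(\R^n)$ have a positive density and satisfy \eqref{PI} with constant $C$.
Let $\mu_0,\mu_1\in P_2(\R^n)$ be absolutely continuous with $\bary(\mu_0)=\bary(\mu_1)$, and suppose that the optimal transport maps $T_0,T_1$ from $\sigma$ to $\mu_0,\mu_1$ are $L$-Lipschitz.
Then the following hold along the curve \eqref{gg}.
\begin{description}
\item{(1)} $\Ent$ is $C/L^2$-convex.
\item{(2)} $\Ent_m$ is $(\kappa+C/L^2)$-convex for every probability measure $m=e^{-V}\Lc^n$ with $V$ smooth and $\nabla^2V\geq\kappa>0$.
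\end{description}
In both cases, \eqref{Kconv} holds even with $W_2^2(\mu_0,\mu_1)$ replaced by
\[
\Delta^2:=\int|T_1-T_0|^2\,d\sigma\geq W_2^2(\mu_0,\mu_1).
\]
\end{Prop}

\begin{proof}
The bound $\Delta^2\geq W_2^2(\mu_0,\mu_1)$ holds because $(T_0,T_1)_\#\sigma$ is a coupling of $\mu_0$ and $\mu_1$.

(1) Each $T_t$ is the $L$-Lipschitz gradient of a convex function, whose Hessian is $A_t:=\nabla T_t$ a.e.
By Theorem \ref{CV}(2), $A_0$ and $A_1$ are invertible a.e.
So, outside one null set, $0<A_t\leq L$ for all $t\in[0,1]$.
Applied to the indicator of a null set, Theorem \ref{CV}(1) now shows that $\mu_t$ has a density $\rho_t$.
If $f$ denotes the density of $\sigma$, Theorem \ref{CV}(2) gives
\[
\log\rho_t(T_t)=\log f-\log\det A_t\quad\text{a.e.}
\]

Put $B:=A_1-A_0$.
In an orthonormal basis in which $A_t$ is diagonal with entries $a_i\in(0,L]$,
\[
-\frac{d^2}{dt^2}\log\det A_t=\mathrm{tr}\left(A_t^{-1}BA_t^{-1}B\right)=\sum_{i,j}\frac{B_{ij}^2}{a_ia_j}\geq\frac{\|B\|_{HS}^2}{L^2}.
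\]
Hence, for each $t$,
\[
\log\rho_t(T_t)\leq(1-t)\log\rho_0(T_0)+t\log\rho_1(T_1)-\frac{t(1-t)}{2L^2}\|B\|_{HS}^2\quad\text{a.e.}
\]
The three logarithms have $\sigma$-integrable negative parts, since the measures $\mu_t$ lie in $P_2(\R^n)$, and $B$ is bounded.
We may therefore integrate against $\sigma$ to get
\[
\Ent(\mu_t)\leq(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\frac{t(1-t)}{2L^2}\int\|B\|_{HS}^2\,d\sigma.
\]
The map $T_1-T_0$ is Lipschitz with derivative $B$, and its $\sigma$-mean is $\bary(\mu_1)-\bary(\mu_0)=0$.
Summing \eqref{PI} over its coordinates gives $\int\|B\|_{HS}^2\,d\sigma\geq C\Delta^2$, which proves (1).

(2) Since $\nabla^2V\geq\kappa$,
\[
V(T_t)\leq(1-t)V(T_0)+tV(T_1)-\frac\kappa2t(1-t)|T_1-T_0|^2.
\]
Integrate this against $\sigma$, add the inequality from (1), and use \eqref{split}.
\end{proof}

\begin{Rem}\label{subarc}
For $r,s\in[0,1]$, the measures $\mu_r,\mu_s$ and the maps $T_r,T_s$ again satisfy the hypotheses of Proposition \ref{convex}.
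So the same inequalities hold on the subarc from $\mu_r$ to $\mu_s$, with $(s-r)^2\Delta^2$ in place of $\Delta^2$.
This quantity is at least $W_2^2(\mu_r,\mu_s)$ and at least $(s-r)^2W_2^2(\mu_0,\mu_1)$.
\end{Rem}

\subsection{Proof of Theorem \ref{MT1}}

\begin{proof}[Proof of Theorem \ref{MT1}]
Take $\sigma=\mu_0$ and $C=C_{\mu_0}$.
Then $T_0$ is the identity, and $T_1$ is $\sqrt{\kappa_0/\kappa_1}$-Lipschitz by Theorem \ref{CCT}.
Proposition \ref{convex}(1) applies with $L^2=\max\{1,\kappa_0/\kappa_1\}$, and $C/L^2=C_{\mu_0}\min\{1,\kappa_1/\kappa_0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MC}(1)]
With the same choices, Proposition \ref{convex}(2) gives \eqref{Kconv} for $\Ent_m$ with the stated $K$.
Put $t=1/2$ and use $\Ent_m(\mu_{1/2})\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{MT2}}

\begin{proof}[Proof of Theorem \ref{MT2}]
Take $\sigma=m$, which lies in $P_2(\R^n)$ because $\nabla^2V\geq\kappa$.
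It satisfies \eqref{PI} with $C=\kappa$.
This is well known, and it also follows from Theorem \ref{CCT}: the optimal transport map $S$ from $\gamma_n$ to $m$ is $\kappa^{-1/2}$-Lipschitz, so for Lipschitz $f$,
\[
\Var_m(f)=\Var_{\gamma_n}(f\circ S)\leq\int|\nabla(f\circ S)|^2\,d\gamma_n\leq\frac1\kappa\int|\nabla f|^2\,dm.
\]
By Theorem \ref{CCT} again, $T_i$ is $\sqrt{\kappa'/\kappa_i}$-Lipschitz for $i=0,1$.
Proposition \ref{convex}(2) applies with $L^2=\kappa'/\min\{\kappa_0,\kappa_1\}$, and $\kappa+C/L^2=\kappa(1+\min\{\kappa_0,\kappa_1\}/\kappa')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MC}(2)]
Apply Theorem \ref{MT2} at $t=1/2$ and use $\Ent_m(\mu_{1/2})\geq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

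\bibitem{B} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, Comm. Pure Appl. Math. {\bf 44} (1991), 375--417.

\bibitem{C} L. A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, Comm. Math. Phys. {\bf 214} (2000), 547--563; erratum, {\bf 225} (2002), 449--450.

\bibitem{CP} S. Chewi and A.-A. Pooladian, An entropic generalization of Caffarelli's contraction theorem via covariance inequalities, C. R. Math. Acad. Sci. Paris {\bf 361} (2023), 1471--1482.

\bibitem{CFP} T. A. Courtade, M. Fathi and A. Pananjady, Quantitative stability of the entropy power inequality, IEEE Trans. Inform. Theory {\bf 64} (2018), 5691--5703.

\bibitem{F} M. Fathi, A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure, Electron. Commun. Probab. {\bf 23} (2018), Paper No. 81.

\bibitem{FGP} M. Fathi, N. Gozlan and M. Prod'homme, A proof of the Caffarelli contraction theorem via entropic regularization, Calc. Var. Partial Differential Equations {\bf 59} (2020), Paper No. 96.

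\bibitem{G} N. Gozlan, Presenting a proof of Caffarelli's contraction theorem via convex-order projections, arXiv:2612.13123 (2026).

\bibitem{GMW} N. Gozlan, H. Malamut and I. Waldspurger, Functional inequalities along Wasserstein geodesics, arXiv:2609.39252 (2026).

\bibitem{GS} N. Gozlan and M. Sylvestre, Global regularity estimates for optimal transport via entropic regularisation, arXiv:2501.11382 (2025).

\bibitem{Gw} M. Gw\'o\'zd\'z, Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets, arXiv:2608.15906 (2026).

\bibitem{K10} A. V. Kolesnikov, Global H\"older estimates for optimal transportation, Math. Notes {\bf 88} (2010), 678--695.

\bibitem{K11} A. V. Kolesnikov, Mass transportation and contractions, arXiv:1103.1479 (2011).

\bibitem{LS} F. L\'eger and M. Sylvestre, A synthetic approach to comparison principles for variational problems, with applications to optimal transport, arXiv:2506.18884 (2025).

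\bibitem{M95} R. J. McCann, Existence and uniqueness of monotone measure-preserving maps, Duke Math. J. {\bf 80} (1995), 309--323.

\bibitem{M97} R. J. McCann, A convexity principle for interacting gases, Adv. Math. {\bf 128} (1997), 153--179.

\bibitem{T} H. Tsuji, Symmetrized Talagrand inequalities on Euclidean spaces, arXiv:2004.12295 (2020).

\bibitem{V} C. Villani, \emph{Topics in optimal transportation}, Graduate Studies in Mathematics {\bf 58}, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
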